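\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\E{\mathcal{E}}

\begin{document}
\centerline{\bf NECESSARY AND SUFFICIENT CONDITIONS}
\centerline{\bf FOR CERTAIN HYPERQUADRATIC CONTINUED FRACTIONS}
\centerline{\bf TO HAVE PARTIAL QUOTIENTS OF DEGREE 1}
\vskip 0.5 cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} Lasjaunias and Yao gave sufficient conditions for the members of a family of algebraic power series in odd characteristic to have all their partial quotients of degree one. They conjectured that these conditions are necessary over a prime field. We prove this conjecture. Over $\F_{p^s}$ we construct new expansions of this kind whenever $s$ is not a power of $2$, and we determine all those in the family when $p$ is large in terms of $s$.

\vskip 0.5 cm
\noindent{\bf 1. Introduction and results}

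This note deals with continued fractions of algebraic power series over a finite field. Background may be found in [12]. The subject goes back to Baum and Sweet [2]. The first nonquadratic examples in odd characteristic with all partial quotients of degree 1 are due to Mills and Robbins [11].

Let $p$ be an odd prime, let $q=p^s$, and let $r>1$ be a power of $p$. We write $\F(q)=\F_q((1/T))$. For $\alpha=[a_1,a_2,\dots]\in\F(q)$, the complete quotients are $\alpha_n=[a_n,a_{n+1},\dots]$. Given $a\in\F_q^*$, put
$$P_a=(T^2+a)^{(r-1)/2}\quad\text{and}\quad Q_a=a^{-1}(TP_a-T^r).$$
Choose $l\ge1$ polynomials $a_i=\lambda_iT+\mu_i$ of degree 1 over $\F_q$, and $\epsilon_1,\epsilon_2\in\F_q^*$. By [8, Theorem 1], exactly one infinite continued fraction satisfies
$$\alpha=[a_1,\dots,a_l,\alpha_{l+1}]\quad\text{and}\quad\alpha^r=\epsilon_1P_a\alpha_{l+1}+\epsilon_2Q_a.$$
It is hyperquadratic, that is, a linear fractional transform of $\alpha^r$ over $\F_q[T]$. As in [10], the set of these $\alpha$ is denoted by $\E(r,l,a,q)$, and $\alpha$ is called \emph{perfect} if $\deg a_n=1$ for every $n$. We call $\alpha$ \emph{odd} if $\mu_1=\dots=\mu_l=0$.

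Put $\delta_1=a\lambda_1^r+\epsilon_2$, $\nu_1=0$ and
$$\Delta_i=a^{r-2}\delta_i^2+(\nu_i-\mu_i^r)^2,\qquad\delta_{i+1}=a\lambda_{i+1}^r-\frac{\delta_i}{\Delta_i},\qquad\nu_{i+1}=\frac{\nu_i-\mu_i^r}{\Delta_i}.$$
The main theorem of Lasjaunias and Yao [10], which extends the case $q=r=3$ of [4], asserts that $\alpha$ is perfect under the following conditions:
\begin{itemize}
\item[$(C_1)$] $\Delta_1,\dots,\Delta_{l-1}$ and $\delta_1,\dots,\delta_l$ are nonzero;
\item[$(C_2)$] $\delta_l=-a(\epsilon_1/\epsilon_2)^r$;
\item[$(C_3)$] $\mu_l^r=\nu_l$.
\end{itemize}
On the strength of computations, they conjectured the converse for $q=p$ [10, Section 5].

The closest earlier work on the converse is that of Lasjaunias [9], which concerns odd expansions. He characterized the perfect ones by the existence of a recurrent sequence in $\F_q^*$, and observed that this sequence exists under a condition involving degrees over $\F_p$ which are not powers of 2. He thus obtained an example over $\F_{27}$ violating $(C_2)$, and he left the necessity of his condition as a conjecture. A different conjecture of [10], about series outside the sets $\E(r,l,a,q)$, is the subject of counterexamples recently announced by Han [5].

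Condition $(C_3)$ is automatic for odd expansions satisfying $(C_1)$. The following case of our results shows that, in general, it can fail too.

\vskip 0.3 cm
\noindent{\bf Example.} {\it Let $\rho\in\F_q$ have degree over $\F_p$ not a power of $2$. Define $u\in\F_q$ by $u^r=\pm2(\rho-1)^{r-1}\rho^{-r}$, with a sign such that $u\ne1+\rho$. Then the expansion given by
$$\alpha=[(u-1-\rho)T+\rho-1,\alpha_2]\quad\text{and}\quad\alpha^r=u^r(2\rho P_{-1}\alpha_2+Q_{-1})$$
is perfect. It is not odd and it violates $(C_3)$.}
\vskip 0.3 cm

Here and below, $1$ counts as a power of $2$. In Section 2 we recall one step of the expansion. In Section 3 we express perfectness through the iteration of $r$ rational maps of the plane. Sections 4 and 5 contain the proofs of the two theorems below, and Section 6 says what remains open.

\vskip 0.3 cm
\noindent{\bf Theorem 1.} {\it For every odd prime $p$ and all $r$, $l$ and $a$, an element of $\E(r,l,a,p)$ is perfect if and only if it satisfies $(C_1)$, $(C_2)$ and $(C_3)$.}
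\vskip 0.3 cm

For general $q$, fix $v\in\F_{q^2}$ with $v^2=-a$. As long as $a_n=\lambda_nT+\mu_n$, define
$$u_0^\pm=(v^{r-2}\epsilon_2)^{1/r},\qquad u_1^\pm=1,\qquad u_{n+1}^\pm=u_{n-1}^\pm-(v\lambda_n\pm\mu_n)u_n^\pm,$$
and $W_n=(u_n^+u_{n+1}^-+u_n^-u_{n+1}^+)/2$. Consider the condition
$$u_{n+1}^+u_{n+1}^-W_n\ne0\quad\text{for}\quad1\le n\le l.\eqno{(H)}$$
When it holds, put
$$e^\pm=v^{r-1}\epsilon_1\frac{u_l^\pm}{u_{l+1}^\pm}-v^{r-2}\epsilon_2,\qquad c^\pm=(-1)^le^\pm\Big(\frac{v^{r-1}\epsilon_1}{e^\pm(u_{l+1}^\pm)^2}\Big)^r,$$
with $c^\pm=1$ if $e^\pm=0$. For $j\in\{n,n+1\}$, let $z(j,n)$ be the point with coordinates
$$z^\pm(j,n)=(-1)^{j-1}\frac{e^\pm}2\Big(\frac{u_j^\mp}{u_j^\pm W_n}\Big)^r.\eqno{(1)}$$
The $2l$ points with $n\le l$ are called the \emph{initial points}.

\vskip 0.3 cm
\noindent{\bf Theorem 2.} {\it An element $\alpha$ of $\E(r,l,a,p^s)$ is perfect if it satisfies $(H)$ and one of the following conditions:
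\begin{itemize}
\item[$(A)$] $e^+=e^-=0$;
\item[$(B)$] $(e^+,e^-)\ne(0,0)$; either $e^+e^-=0$ or $\alpha$ is odd; and, for each sign with $e^\pm\ne0$ and each initial point $z$, the degree of $z^\pm$ over $\F_p(c^\pm)$ is not a power of $2$.
\end{itemize}
Conversely, there is a number $p_0(s)$, independent of $r$, $l$ and $a$, such that for $p\ge p_0(s)$ every perfect element satisfies $(H)$ and one of $(A)$, $(B)$.}
\vskip 0.3 cm

\noindent{\bf Remark:} We shall see that $(H)$ and $(A)$ together are equivalent to $(C_1)$--$(C_3)$. Condition $(B)$ cannot hold if $s$ is a power of 2. In view of the Example, for $p\ge p_0(s)$ the conditions of [10] are therefore necessary over $\F_{p^s}$ exactly when $s$ is a power of 2.

To check the Example, take $v=1$. We find $u_2^+=2$, $u_2^-=2\rho$, $W_1=1+\rho$, $e^+=u^r(\rho-1)$, $e^-=0$ and $c^+=\mp1$. Up to sign, $z^+(1,1)$ and $z^+(2,1)$ are the $r$-th powers of $(\rho-1)/(\rho^2+\rho)$ and $(\rho-1)/(\rho+1)$. Since $\rho$ has degree at most 2 over the field generated by either of them, $(B)$ holds.

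\vskip 0.5 cm
\noindent{\bf 2. Notation and basic formulas}

The series $\alpha(vT)$ belongs to $\E(r,l,-1,q^2)$, with parameters $v\lambda_i$, $\mu_i$, $v^{r-1}\epsilon_1$, $v^{r-2}\epsilon_2$. This substitution multiplies $\delta_i$ by $v^{r-2}$ and fixes $\nu_i$ and $\Delta_i$. It preserves perfectness, the conditions $(C_i)$ and the quantities $u_n^\pm$, $e^\pm$, $c^\pm$. Up to the end of the proof of Proposition 1, we may thus assume $a=-1$ and $v=1$. We write $P=P_{-1}$, $Q=Q_{-1}$, $k=(r-1)/2$ and $f(n)=(n-1)r+l+1$.

\vskip 0.3 cm
\noindent{\bf Lemma 1.} {\it Suppose that $a_n=\lambda_nT+\mu_n$ has degree $1$ and that
$$\alpha_n^r=\epsilon_{1,n}P\alpha_{f(n)}+\epsilon_{2,n}Q+\nu_n\eqno{(I_n)}$$
for constants with $\epsilon_{1,n}\epsilon_{2,n}\ne0$. Put $\delta_n=\epsilon_{2,n}-\lambda_n^r$. If $\delta_n\ne0$, put $\pi=(\nu_n-\mu_n^r)/\delta_n$ and $\omega=1-\pi^2$.

{\rm(i)} Assume that $\delta_n$ and $\omega$ are nonzero. Define $g_1,\dots,g_r$ by
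$$g_1=\epsilon_{1,n}/\delta_n,\qquad g_kg_{k+1}=-1/\omega,\qquad g_ig_{i+1}=-1\quad(i\ne k).$$
Then $a_{f(n)}=\lambda_n^rT/\epsilon_{1,n}$ and $a_{f(n)+i}=g_ib_i$ for $1\le i<r$, where $b_k=2T+\pi$, $b_{k+1}=2T-\pi$ and $b_i=2T$ otherwise. Moreover $(I_{n+1})$ holds with
$$\epsilon_{2,n+1}=(\omega\delta_n)^{-1},\qquad\nu_{n+1}=-\pi\epsilon_{2,n+1},\qquad\epsilon_{1,n+1}=\epsilon_{2,n+1}/g_r.$$

{\rm(ii)} If $\delta_n=0$ or $\omega=0$, then $\alpha$ is not perfect.}
\vskip 0.3 cm

\noindent{\bf Proof:} Apart from the case $\omega=0$, this is [10, Propositions 1 and 2] for $a=-1$. Assume $\omega=0$. From $(I_n)$ and $T^r=TP+Q$ we get
$$\alpha_{f(n)}=\frac{\lambda_n^rTP-\delta_n(Q+\pi)}{\epsilon_{1,n}P}+\frac1{\epsilon_{1,n}P\alpha_{n+1}^r}.$$
Since $Q(\pm1)=\pm1$, the first fraction has a reduced denominator of degree $d\le r-2$. The second has degree at most $1-2r\le-2d-3$. So the first is a convergent of $\alpha_{f(n)}$, followed by a partial quotient of degree at least 3. $\square$
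\vskip 0.3 cm

For $n\le l$, these $\delta_n$ and $\nu_n$ are those of the introduction, and $\Delta_n=-\delta_n^2\omega$. Call an index $n\ge0$ \emph{good} if $\deg a_j=1$ and $u_{j+1}^+u_{j+1}^-W_j\ne0$ for $1\le j\le n$.

\vskip 0.3 cm
\noindent{\bf Lemma 2.} {\it If $n-1$ is good, then $\deg a_j=1$ for $j<f(n)$, and $(I_n)$ holds with
$$\epsilon_{2,n}\pm\nu_n=(u_{n-1}^\pm/u_n^\pm)^r,\qquad\delta_n\pm(\nu_n-\mu_n^r)=(u_{n+1}^\pm/u_n^\pm)^r.\eqno{(2)}$$
The expansion is perfect if and only if every index is good.}
\vskip 0.3 cm

\noindent{\bf Proof:} We use induction, noting that $n<f(n)$. The first formula holds for $n=1$, and it implies the second by the recurrence for $u_n^\pm$. The second shows that $n$ is good exactly when $\delta_n$ and $\omega$ are nonzero. In that case Lemma 1(i) applies and gives $\epsilon_{2,n+1}\pm\nu_{n+1}=1/(\delta_n(1\pm\pi))$, which is the first formula for $n+1$. Otherwise Lemma 1(ii) applies. $\square$
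\vskip 0.3 cm

For good $n$, adding the two signs in (2) gives
$$\delta_n=\big(W_n/(u_n^+u_n^-)\big)^r,\qquad\epsilon_{2,n+1}=\big(W_n/(u_{n+1}^+u_{n+1}^-)\big)^r.\eqno{(3)}$$
By (2) again, $(H)$ means that $\delta_n\Delta_n\ne0$ for $n\le l$. Given $(C_1)$, conditions $(C_2)$ and $(C_3)$ mean that $u_{l+1}^\pm/u_l^\pm=\epsilon_1/\epsilon_2$ for both signs, and they imply $\Delta_l\neq0$. Hence $(C_1)$--$(C_3)$ are equivalent to $(H)$ and $(A)$.

\vskip 0.5 cm
\noindent{\bf 3. A family of rational maps of the plane}

For $z=(z^+,z^-)$, put $E_j(z)=1+j(z^++z^-)+(j^2-1)z^+z^-$. Let $m\in\{0,2,\dots,r-1\}$ and $\sigma\in\{1,-1\}$, with $(m,\sigma)\ne(0,-1)$. For these $r$ pairs we define
$$\psi_{m,\sigma}(z)^\pm=\frac{\sigma z^\pm(1+mz^\mp)}{(1+mz^\pm)E_{m+\sigma}(z)},\qquad\text{and we put}\qquad\varphi(z)^\pm=c^\pm(z^\pm)^r.$$
We say that $\psi_{m,\sigma}$ is defined at $z$ if both denominators are nonzero. A point is \emph{admissible} if every composition of maps $\varphi\psi_{m,\sigma}$ is defined at it, step by step. The next result extends the criterion of [9, Theorem B], in the case $2k=r-1$, to expansions which need not be odd.

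\vskip 0.3 cm
\noindent{\bf Proposition 1.} {\it The expansion $\alpha$ is perfect if and only if $(H)$ holds and the initial points are admissible. In that case each $\varphi\psi_{m,\sigma}$ is defined on the finite set $Z$ of all the points $z(j,n)$, $n\ge1$, and maps $Z$ into itself.}
\vskip 0.3 cm

\noindent{\bf Proof:} By Lemma 2 we may assume $(H)$, which says that $f(1)-1$ is good. Suppose that $f(n)-1$ is good, so that $n$ is good too. Write $b=f(n)$ and $b'=f(n+1)=b+r$, and put
$$e_n^\pm=\epsilon_{1,n}u_{b-1}^\pm/u_b^\pm-\epsilon_{2,n},\qquad J_n^\pm=(-1)^{b-1}e_n^\pm(u_b^\pm)^2/\epsilon_{1,n}.$$
We carry along the induction hypothesis
$$e_n^\pm=(-1)^{n-1}e^\pm(u_n^\pm)^{-2r}\quad\text{and}\quad J_n^\pm=J_1^\pm,\eqno{(4)}$$
which is clear for $n=1$. Let $x=z(n,n)$ and $y=z(n+1,n)$. From (1)--(4), in the notation of Lemma 1,
$$x^\pm=\frac{e_n^\pm}{2\delta_n},\qquad y^\pm=-\frac{1\mp\pi}{1\pm\pi}\,x^\pm.\eqno{(5)}$$

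For $0\le i\le r$, put $\gamma_i=g_1\cdots g_i$ and $\xi_i^\pm=\gamma_iu_{b+i}^\pm/u_b^\pm$. Lemma 1 gives $\xi_0^\pm=1$, $\xi_1^\pm=1+2x^\pm$,
$$\omega\xi_{k+1}^\pm=(2\pm\pi)\xi_k^\pm-\xi_{k-1}^\pm,\qquad\xi_{k+2}^\pm=(2\mp\pi)\xi_{k+1}^\pm-\xi_k^\pm,$$
and $\xi_{i+1}^\pm=2\xi_i^\pm-\xi_{i-1}^\pm$ for $i\ne k,k+1$. Since $2k=-1$ in $\F_p$, the solution is
$$\xi_i^\pm=1+2ix^\pm,\qquad\xi_{r-i}^\pm=\frac{1+2iy^\pm}{1\mp\pi}\qquad(0\le i\le k).\eqno{(6)}$$
In particular $u_{b'}^\pm\ne0$. The product $\gamma_i\gamma_{i+1}$ equals $(-1)^ig_1$ for $i<k$, and $(-1)^ig_1/\omega$ for $i\ge k$. Hence $\gamma_r^2=g_1g_r/\omega$, and
$$g_1g_r(u_{b'}^\pm)^2=\frac{1\pm\pi}{1\mp\pi}(u_b^\pm)^2,\qquad g_1g_ru_{b'}^+u_{b'}^-=u_b^+u_b^-.\eqno{(7)}$$
By (6), $u_{b'-1}^\pm/u_{b'}^\pm=g_r(1+2y^\pm)$, so that $e_{n+1}^\pm=2\epsilon_{2,n+1}y^\pm$. With (1) and (3), this proves the first half of (4) for $n+1$. We also have
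$$J_n^\pm=(-1)^{b-1}2x^\pm(u_b^\pm)^2/g_1,\qquad J_{n+1}^\pm=(-1)^{b'-1}2y^\pm g_r(u_{b'}^\pm)^2.\eqno{(8)}$$
As $r$ is odd, these are equal by (5) and (7), which proves the second half.

Next, for $0\le i\le k$,
$$W_{b+i}=(-1)^ig_1^{-1}u_b^+u_b^-E_{2i+1}(x),\qquad W_{b'-1-i}=(-1)^ig_ru_{b'}^+u_{b'}^-E_{2i+1}(y).\eqno{(9)}$$
For $i<k$ this follows at once from (6). For $i=k$, we have $\xi_k^\pm=1-x^\pm$ and $\omega\xi_{k+1}^\pm=1\pm\pi+(1\mp\pi)x^\pm$, whence
$$\omega(\xi_k^+\xi_{k+1}^-+\xi_k^-\xi_{k+1}^+)=2(1-x^+x^-)=2E_r(x).$$
This gives the first formula. The second follows from (7) and $x^+x^-=y^+y^-$.

By (6) and (9), the index $b'-1$ is good if and only if every $\psi_{m,\sigma}$ is defined at $x$ and at $y$. Assume this, and note that $c^\pm=e^\pm(J_1^\pm)^{-r}$ if $e^\pm\ne0$. Let $i'=i$ if $\sigma=1$ and $i'=i-1$ if $\sigma=-1$. Substituting (6), (8) and (9) into (1), we obtain
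$$z(b+i,b+i')=\varphi\psi_{2i,\sigma}(x),\qquad z(b'-i,b'-1-i')=\varphi\psi_{2i,\sigma}(y).$$
(If $e^\pm=0$, the corresponding coordinates vanish on both sides.) These are all the points $z(j,n')$ with $b\le n'<b'$. The proposition now follows from Lemma 2, by induction on $n$. $\square$
\vskip 0.3 cm

We return to a general $a$ and to the original field $\F_q$.

\vskip 0.3 cm
\noindent{\bf Lemma 3.} {\it Let $\alpha$ be perfect. Then $\varphi\psi_{0,1}(Z)=Z$, and $\psi_{m,\sigma}(Z)\subset\psi_{0,1}(Z)$ for all $(m,\sigma)$. For $z\in Z$, the sum and the product of $z^+$ and $z^-$ lie in $\F_q$.}
\vskip 0.3 cm

\noindent{\bf Proof:} The map $\psi_{0,1}(z)=z/(1+z^++z^-)$ has the inverse $z/(1-z^+-z^-)$, and $\varphi$ is injective. So $\varphi\psi_{0,1}$ permutes the finite set $Z$. Thus $\varphi\psi_{m,\sigma}(Z)\subset\varphi\psi_{0,1}(Z)$, and we cancel $\varphi$.

The last assertion is clear if $v\in\F_q$. If $v^q=-v$, induction gives $(u_n^\pm)^q=(-1)^{n-1}u_n^\mp$. Then $W_n^q=-W_n$, $(e^\pm)^q=-e^\mp$ and $(z^\pm)^q=z^\mp$. $\square$
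\vskip 0.3 cm

The inclusion in Lemma 3 no longer involves $c^\pm$ or the Frobenius map. To use it when $e^+e^-\ne0$, we take the coordinates
$$X=1/z^+=D\theta,\qquad Y=1/z^-=D/\theta,\qquad\tau=\theta+1/\theta.$$
The pair $(D,\theta)$ is determined up to a common sign, and $D^2=XY$, $D\tau=X+Y$. Put $w=m/D$ and $N=1+w\tau+w^2=(X+m)(Y+m)/D^2$. Then $\psi_{m,\sigma}$ sends $D$, $\theta$ and $\tau$ respectively to
$$\sigma\frac{(X+m+\sigma)(Y+m+\sigma)-1}{D}=\tau+2w+\sigma ND,\qquad\frac{D\theta+m}{D+m\theta},\qquad\tau_w=\frac{(1+w^2)\tau+4w}{N}.\eqno{(10)}$$
In particular $\psi_{0,1}$ sends $(D,\theta)$ to $(D+\tau,\theta)$. Finally, let $M=\{2,4,\dots,p-1\}\subset\F_p$. The set $\F_p^*$ is the disjoint union of $M$ and $-M$.

\vskip 0.5 cm
\noindent{\bf 4. Proof of Theorem 1}

Sufficiency is the theorem of [10]. It also follows from Proposition 1, since $(0,0)$ is admissible. Now let $q=p$ and let $\alpha$ be perfect. Then $(H)$ holds, and we must prove $e^+=e^-=0$.

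$\bullet$ {\it Case 1: exactly one of $e^\pm$ is nonzero.} A point of $Z$ has one coordinate $0$ and, by Lemma 3, one coordinate $x\in\F_p^*$. All the maps $\psi_{m,\sigma}$ are defined there, so $1+jx\ne0$ for $0\le j\le r$. This is impossible.

$\bullet$ {\it Case 2: $e^+e^-\ne0$.} Let $\Sigma$ be the set of pairs $(D,\tau)$, with both signs, attached to the points of $Z$. Fix $(D_0,\tau_0)\in\Sigma$ and put $\Lambda=\F_pD_0$. By Lemma 3, the product of two elements of $\Lambda$ lies in $\F_p$, and $\tau_0\in\Lambda$. For $\tau\in\Lambda$, let
$$S_\tau=\{D\in\Lambda:(D,\tau)\in\Sigma\}.$$
This set does not contain $0$. Let $n>0$ be the largest of the cardinalities $|S_\tau|$, and let $\mathcal T$ be the set of $\tau$ where it is attained.

Take $\tau\in\mathcal T$ and $w\in\Lambda\setminus\{0\}$, and put $B_w=\{D\in S_\tau:wD\in M\}$. Then $S_\tau$ is the disjoint union of $B_w$ and $B_{-w}$, and $B_w$ is disjoint from $-B_w$. Suppose that $B_w$ is not empty. Applying (10) and Lemma 3 with $m=wD$ and both values of $\sigma$, we get $N\ne0$ and
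$$\tau+2w+N\cdot(B_w\cup-B_w)\subset\tau_w+S_{\tau_w}.\eqno{(11)}$$
Thus $2|B_w|\le n$ for every $w$. Since $|B_w|+|B_{-w}|=n$, we have $2|B_w|=n$ for every $w$, and (11) is an equality. So, for all $\tau\in\mathcal T$ and $w\in\Lambda\setminus\{0\}$,
$$1+w\tau+w^2\ne0,\quad\tau_w\in\mathcal T,\quad\text{and }\tau_w+S_{\tau_w}\text{ is symmetric about }\tau+2w.\eqno{(12)}$$

If $\Lambda=\F_p$, then $w=1$ gives $\tau_w=2\in\mathcal T$. The choice $\tau=2$, $w=-1$ now contradicts (12).

So $\Lambda\ne\F_p$, and $w^2\ne1$ for all $w\in\Lambda$. The homography $\tau\mapsto\tau_w$ has determinant $(1-w^2)^2\neq0$ and inverse $\tau\mapsto\tau_{-w}$. Fix $\tau\in\mathcal T$ and apply (12) to the pair $(\tau_w,-w)$. We find that $\tau+S_\tau$ is symmetric about each of the points
$$\tau_w-2w=\frac{(1-w^2)(\tau+2w)}{1+w\tau+w^2},\qquad w\in\Lambda\setminus\{0\}.$$
Each value is taken at most three times, so there are two distinct centres if $p\ge5$. If $p=3$, then $w^2=-1$ and the centre is $2/w+4/\tau$, so $w$ and $-w$ give distinct centres. Composing two symmetries, we see that $S_\tau$ is invariant under a nonzero translation of the group $\Lambda$, which has order $p$. Hence $S_\tau=\Lambda$, contradicting $0\notin S_\tau$. This proves Theorem 1. $\square$

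\vskip 0.5 cm
\noindent{\bf 5. Proof of Theorem 2}

The maps $\psi_{m,\sigma}$ preserve each coordinate axis and the diagonal. If $X$ denotes the inverse of the nonzero coordinate, they act there by
$$X\longmapsto\sigma(X+m)(X+m+\sigma h)/X,\eqno{(13)}$$
with $h=1$ on the axes and $h=2$ on the diagonal. They are defined whenever $X\notin\F_p$.

Sufficiency of $(A)$ is clear, since $(0,0)$ is admissible. For $(B)$ we use the degree argument of [9]. The initial points lie on an axis if $e^+e^-=0$. If $\alpha$ is odd, they lie on the diagonal and $c^+=c^-$. In both cases $\varphi$ acts by $X\mapsto X^r/c$, where $c$ is the relevant constant $c^\pm$. The maps (13) have degree 1 or 2. Hence every $\varphi\psi_{m,\sigma}$ preserves the odd part of the degree of $X$ over $\F_p(c)$. Under $(B)$ the orbits never meet $\F_p$, and Proposition 1 applies.

For the converse we study $G_m=\psi_{0,1}^{-1}\psi_{m,1}$ in two cases.
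\begin{itemize}
\item[(I)] On an axis or on the diagonal, $G_m(X)=X+2m+m(m+h)/X$.
\item[(II)] In the plane, $G_m(D,\theta)=(D',\theta')$, where
$$\theta'=\frac{D\theta+m}{D+m\theta},\qquad D'=D+(m+1)\tau+\frac{m(m+2)}D-\theta'-\frac1{\theta'}.$$
Equivalently $G_m(X,Y)=(X',Y')$, with $Y'$ obtained by exchanging $X$ and $Y$ in
$$X'=\frac{(X+m)\big((X+m+1)(Y+m+1)-1\big)}{(Y+m)X}-1-\frac{(X+m)^2Y}{(Y+m)^2X}.\eqno{(14)}$$
\end{itemize}

\noindent{\bf Proposition 2.} {\it Fix $s$. The following holds for all large $p$.

{\rm(I)} If $X_0,X_0'\in\F_{p^s}^*$ generate the same field, some composition of maps $G_m$ with $m\in M$ sends $X_0$ to $X_0'$.

{\rm(II)} If $X_0\ne Y_0$ are nonzero, with sum and product in $\F_{p^s}$, some such composition sends $(X_0,Y_0)$ to a point where $XY+X+Y=0$.}
\vskip 0.3 cm

We pass to a pseudofinite field, following Ax [1], and join points by an absolutely irreducible family of paths. The second idea is in the spirit of the work of Koll\'ar and Szab\'o [7].

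Suppose that (I), for a fixed $h$, or (II) fails for infinitely many $p$. Let $F$ be a nonprincipal ultraproduct of these fields $\F_p$, and let $M^*\subset F$ be the ultraproduct of the sets $M$. The field $F$ has characteristic 0 and the cardinality of the continuum, so we identify its algebraic closure with $\C$. The counterexamples give elements, still denoted by $X_0,X_0'$ or $X_0,Y_0$, and a field $K$ of finite degree $d$ over $F$. Namely $K=F(X_0)=F(X_0')$ in case (I), and $K=F(X_0+Y_0,X_0Y_0)$ in case (II).

In case (I), let $V$ be the Weil restriction from $K$ to $F$ of the punctured line. In case (II), let $V$ be the Weil restriction of the surface
$$A^2-(X_0-Y_0)^2B^2=X_0Y_0C^2,\qquad C\ne0.$$
On this surface we put $X,Y=A\pm(X_0-Y_0)B$, $D=C\sqrt{X_0Y_0}$ and $\theta=X/D$. The changes of sign of $B$ and $C$ become the involutions $(D,1/\theta)$ and $(-D,-\theta)$. As $G_m$ commutes with both, the family $G_m$ is defined over $K$.

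Thus $V(\C)$ is a torus with coordinates $X_i$, respectively $(D_i,\theta_i)$, for $1\le i\le d$. We have a rational map $G:\A^1\times V\dashrightarrow V$ over $F$, acting on each of the $d$ factors by the formula above. It is regular along $\{0\}\times V$, and $G_0$ is the identity.

Call a point of $V$ \emph{separated} if, in case (I), the $X_i$ are distinct, and if, in case (II), $X_i\ne Y_i$ for all $i$ and the sets $\{X_i,Y_i\}$ are distinct. The starting point gives a separated point $x_0\in V(F)$. Call an irreducible closed subvariety of $V_\C$ \emph{stable} if each $G_m$, where defined, maps it into itself.

\vskip 0.3 cm
\noindent{\bf Lemma 4.} {\it A stable subvariety containing a separated point is equal to $V$.}
\vskip 0.3 cm

\noindent{\bf Proof:} The coordinates $X_i$, together with the $Y_i$ in case (II), define a finite map from $V$ to $(\C^*)^{d'}$, with $d'=d$ or $2d$. It suffices to show that the image $\mathcal X$ of the subvariety is Zariski dense.

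If $X\ne Y$, the function (14) of $m$ has its only finite pole at $-Y$, and is asymptotic to $m^2/X$. So it determines the ordered pair $(X,Y)$. Applying a general $G_m$ to the separated point, we see that $\mathcal X$ contains a point with $d'$ distinct coordinates. In case (I) this holds by hypothesis. We now call all the coordinates $X_i$.

Let $\mathcal C$ be the set of limits of sequences $\eta_jx_j$, with $x_j\in\mathcal X$ and nonzero $\eta_j\to0$. If a polynomial vanishes on $\mathcal X$, its homogeneous part of highest degree vanishes on $\mathcal C$. So it suffices to show that $\mathcal C$ is Zariski dense. Since $G_m(x)/m^2\to(1/X_i)_i$ as $m\to\infty$, the set $\mathcal C$ contains a point with distinct nonzero coordinates. Applying $G_{m/\eta_j}$ to $x_j$, we see that $\mathcal C$ is preserved by
$$H_m:(X_i)_i\longmapsto(X_i+2m+m^2/X_i)_i,$$
as long as all coordinates remain nonzero.

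The closures of the sets reached from our point in $L$ such steps are irreducible and increase with $L$. They end in a variety $\mathcal C_1$ preserved by all $H_m$. Differentiating at $m=0$, we find that $(1,\dots,1)$ is tangent to $\mathcal C_1$, which is therefore invariant under translations in this direction. Then $\mathcal C_1$ is preserved by $(X_i)_i\mapsto(X_i+m^2/X_i)_i$. So the vector field $(1/X_i)_i$ is tangent to it, and so are its translates $(1/(X_i+m))_i$. At a point with distinct coordinates these vectors span $\C^{d'}$. Hence $\mathcal C_1=\C^{d'}$. $\square$

\vskip 0.3 cm
\noindent{\bf Lemma 5.} {\it For large $L$, the map $\Phi_L(m_1,\dots,m_L)=G_{m_L}\cdots G_{m_1}(x_0)$ from $\A^L$ to $V$ is dominant. The resulting subfield $\C(V)$ of $\C(m_1,\dots,m_L)$ is algebraically closed in it, and contains no nonzero linear form in the $m_i$.}
\vskip 0.3 cm

\noindent{\bf Proof:} The closures of the images of the $\Phi_L$ are irreducible and increasing. They end in a stable variety, which is $V$ by Lemma 4. This argument applies to any separated starting point.

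Let $K_L$ be the algebraic closure of $\C(V)$ in $\C(m_1,\dots,m_L)$. The order of vanishing along $m_{L+1}=0$ is trivial on $\Phi_{L+1}^*\C(V)$, hence on $K_{L+1}$. So setting $m_{L+1}=0$ embeds $K_{L+1}$ in $K_L$ over $\C(V)$. For large $L$ this embedding is an isomorphism. Let $V'\to V$ be the normalization of $V$ in this common field. We must prove $V'=V$.

The field $K_{L+1}$ is algebraic over $\C(\Phi_{L+1})\subset\C(\Phi_L,m_{L+1})$, so it lies in $K_L(m_{L+1})$. Hence $G$ lifts to a rational map $\A^1\times V'\dashrightarrow V'$ which is the identity for $m=0$. This gives a map from $\A^1\times V'$ to the pull-back of $V'$ by $G$, bijective on the fibre above $(0,x)$ for general $x$. These two covers of $\A^1\times V$ are therefore birationally isomorphic. There are two consequences.

First, let $\Gamma\subset V$ be the branch locus of $V'$, which is a divisor by purity. Near $\{0\}\times V$ the map $G$ is smooth, so $G^{-1}(\Gamma)=\A^1\times\Gamma$ there. Each component of $\Gamma$ is thus stable, and by Lemma 4 it has no separated point. So the components are among the divisors $X_i=X_j$ in case (I), and $\theta_i=\pm1$ in case (II). Enlarge $V$ to $\overline V=\C^d$, respectively $(\C\times\C^*)^d$, and add to this list the divisors $X_i=0$, respectively $D_i=0$.

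Secondly, for general $x$ the cover is trivial over the curve $m\mapsto G_m(x)$. If such a curve crosses a listed divisor transversally, at a point lying on no other, then the cover is unramified along that divisor. We check this for every listed divisor.

In case (I), we have
$$G_m(X_i)-G_m(X_j)=(X_i-X_j)\Big(1-\frac{m(m+h)}{X_iX_j}\Big),\qquad X_iG_m(X_i)=m^2+(2X_i+h)m+X_i^2.$$
For general $x$ these quadratics in $m$ have simple roots, and no two of them (taking $i<j$) share a root. So the cover is unramified over $\C^d$, hence trivial.

In case (II), $\theta_i'$ takes the values $1,-1,0,\infty$ simply, at $m=D_i,-D_i,-X_i,-Y_i$. At the first two of these points, $D_i'=2D_i+(1\pm D_i)\tau_i\ne0$. Moreover $D_i'$ has a simple zero which varies with $(D_i,\theta_i)$. Indeed this holds for $\theta_i=1$, where $D_i'=D_i+2m+m(m+2)/D_i$, and it persists for $\theta_i$ near 1. As the factors are independent, for general $x$ none of these values of $m$ is special for another factor. So the cover is unramified over $\overline V$. The fundamental group of $\overline V$ is $\mathbb Z^d$, generated by the images of small loops around the points $m=-X_i$. The cover is trivial over these loops, so again $V'=V$.

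Finally, suppose that $\sum\beta_im_i=R(\Phi_L)$ with $0\ne R\in\C(V)$, and that $\Phi_{L-1}$ is dominant. Then $R(G_m(x))=R(x)+\beta_Lm$ identically. As $m\to\infty$, we have $G_m(X_i)\sim m^2/X_i$ in case (I), and $D_i'\sim m^2/D_i$, $\theta_i'\to1/\theta_i$ in case (II). For general $x$, the left side is thus asymptotic to a nonzero constant times an even power of $m$. So $\beta_L=0$. Then $R$ is constant on the orbit of a general point, which is dense. Hence $R$ is constant, which is absurd. $\square$
\vskip 0.3 cm

The next lemma is a known consequence of Weil's estimates; compare [6].

\vskip 0.3 cm
\noindent{\bf Lemma 6.} {\it Let $U$ be an absolutely irreducible affine variety over $F$. Let $m_1,\dots,m_L$ be regular functions on $U$, no nontrivial integer combination of which is constant. Then at some point of $U(F)$ all the $m_i$ take values in $M^*$.}
\vskip 0.3 cm

\noindent{\bf Proof:} Cut $U$ down to a curve by general hypersurfaces of large degree over $F$. By Bertini's theorem the curve is absolutely irreducible, and restriction to it is injective on the span of $1,m_1,\dots,m_L$. It is an ultraproduct of absolutely irreducible curves over $\F_p$ of bounded degree. For large $p$, such a curve has $p+O(\sqrt p)$ points, and the sum over them of $\exp(2\pi\mathrm{i}\,g/p)$ is $O(\sqrt p)$ for any nonconstant function $g$ of bounded degree (Weil, Bombieri [3]). Apply this to the integer combinations of the $m_i/2$. By Weyl's criterion, for almost all $p$ there is a point where every $m_i/2$ lies in $\{1,\dots,(p-1)/2\}$. $\square$

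\vskip 0.3 cm
\noindent{\bf Proof of Proposition 2:} We first choose a separated target $y_0\in V(F)$. In case (I) it is $X_0'$. In case (II), the map $(D,\theta)\mapsto(-\tau,\theta)$ commutes with the two involutions, so it defines a rational self-map of $V$ over $F$. The set $V(F)$ is dense by Lemma 5, and we let $y_0$ be the image of a general point of it. This point has $(X_i,Y_i)=(-1-\theta_i^2,-1-\theta_i^{-2})$. It is separated and satisfies $XY+X+Y=0$.

Let $t_1,t_2,\dots$ be indeterminates. By the implicit function theorem there are points $y_j\in V(F[[t_1,\dots,t_j]])$, with constant term $y_0$, such that $G_{t_j}(y_j)=y_{j-1}$. Setting $t_j=0$ turns $y_j$ into $y_{j-1}$. So the Zariski closures $\mathcal Y_j$ of the $y_j$ in $V_\C$, which are irreducible, increase with $j$. Choose $j$ with $\mathcal Y_j=\mathcal Y_{j-1}$. The field $\C(t_j,y_j)$ contains $\C(t_j,y_{j-1})$, which has transcendence degree $1+\dim\mathcal Y_j$. Hence $(t_j,y_j)$ is generic in $\A^1\times\mathcal Y_j$, and $\mathcal Y_j$ is stable. By Lemma 4, $y_j$ is a generic point of $V$.

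Thus $F(V)$ embeds in $\Omega'=F(t_1,\dots,t_j,y_j)$. This field is regular over $F$, since it lies in the fraction field of $F[[t_1,\dots,t_j]]$. By Lemma 5, $F(m_1,\dots,m_L)$ is regular over $F(V)$ for large $L$. So the fraction field $\Omega$ of $F(m_1,\dots,m_L)\otimes_{F(V)}\Omega'$ is regular over $\Omega'$, hence over $F$. In $V(\Omega)$ we have
$$G_{t_1}\cdots G_{t_j}G_{m_L}\cdots G_{m_1}(x_0)=y_0.\eqno{(15)}$$
Suppose that $\sum\beta_im_i+\sum\beta_i't_i\in F$ with integer coefficients. Then $\sum\beta_im_i$ lies in $F(m_1,\dots,m_L)\cap\Omega'=F(V)$. So all $\beta_i$ vanish by Lemma 5, and then so do all $\beta_i'$.

Apply Lemma 6 to an affine model of $\Omega$ on which all the steps of (15) are defined. We obtain (15) with all the parameters in $M^*$. By \L o\'s's theorem, a path as required exists for almost all the primes considered. This is a contradiction. $\square$

\vskip 0.3 cm
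\noindent{\bf End of the proof of Theorem 2:} Let $p>\max(s,22)$ be large enough for Proposition 2. Let $\alpha$ be perfect, with $(e^+,e^-)\ne(0,0)$. By Lemma 3, $G_m(Z)\subset Z$ for $m\in M$.

Suppose that $e^+e^-\ne0$. No point of $Z$ satisfies $XY+X+Y=0$, because $\psi_{0,1}$ is defined on $Z$. By Proposition 2(II), $Z$ lies on the diagonal. From (1) we get $e^+=e^-$, and then $(u_n^+)^2=(u_n^-)^2$ for all $n$. Since $u_1^+=u_1^-$ and $W_n\ne0$, induction gives $u_n^+=u_n^-$. So $\alpha$ is odd.

It remains to prove the condition on degrees. The set $Z$ now lies on an axis or on the diagonal. In the coordinate $X$ of (13) it becomes a set $S\subset\F_q^*$, and $\varphi(X)=X^r/c$ maps $S+h$ onto $S$. In particular $c\in\F_q$. We use Lemma 3 once more.

If $h=1$, then $\psi_{r-1,1}(X)=X-1$, so $S-1=S+1$. If $h=2$, then $\psi_{2,-1}(X)=-X-2$, so $S+2$ is symmetric about 0. So is its image $S$ under $\varphi$, whence $S-2=S+2$. In both cases $S+\F_p=S$. Therefore $\varphi(S)=S$ and, since $\varphi$ is additive,
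$$S+\F_pc^{-1}=S.\eqno{(16)}$$

Call a subfield of $\F_q$ \emph{void} if none of its generators over $\F_p$ lies in $S$. By Proposition 2(I), a field is void as soon as one nonzero generator lies outside $S$. Since $0\notin S$, (16) gives $c^{-1}\notin S$, so $\F_p(c)$ is void.

We claim that a quadratic extension $K'\subset\F_q$ of a void field $K$ is void. At least $|K|-1$ elements $X\in K'\setminus K$ have norm $4+2h$ over $K$. For these, $G_2(X)=X+4+(4+2h)/X$ lies in $K$ and takes at least $(|K|-1)/2$ values. At most $2\sqrt{|K|}$ elements of $K$ fail to generate it, so one of these values $G_2(X)$ is a generator. Then $G_2(X)\notin S$, so $X\notin S$. As $X$ generates $K'$, the claim follows.

If some $X\in S$ had degree a power of 2 over $\F_p(c)$, the field $\F_p(c,X)$ would be void. It has fewer than $p$ proper subfields, and each contains at most one of the elements $X+jc^{-1}$, $j\in\F_p$. So one of these elements is a generator, and it lies in $S$ by (16). This contradiction proves $(B)$, and Theorem 2. $\square$

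\vskip 0.5 cm
\noindent{\bf 6. Last comments}

Theorem 1 allows us to count the perfect elements of $\E(r,l,a,p)$. Let $\chi$ be the Legendre symbol of $-a$. Once $\epsilon_2$ is chosen, $(C_1)$ leaves successively $p-2$ values for each $\lambda_i$, and $p-1-\chi$ values for each $\mu_i$ with $i<l$. Then $(C_2)$ and $(C_3)$ determine $\epsilon_1$ and $\mu_l$. So the number of perfect elements is exactly
$$(p-1)(p-2)^l(p-1-\chi)^{l-1}.$$

Theorem 1 says that we may take $p_0(1)=3$. For $s>1$ our proof gives no explicit value of $p_0(s)$. We have not been able to decide whether the converse in Theorem 2 holds for every odd $p$. For odd expansions, this is a question of the kind raised in [9, Section 4].

\end{document}
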